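\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\Ext}{Ext}
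\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Schubert varieties and a matrix of rank one]{Schubert varieties of codimension three\\ and a matrix of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13C40, 14M15}

\begin{abstract}
Sam and Weyman found the graded Betti numbers of two linked opposite Schubert varieties of codimension three, and of their intersection, in the big cell of a homogeneous space of type $\rE_6$, $\rE_7$ or $\rE_8$. We give a short proof that treats the three types together, over any field. It rests on a matrix of Pl\"ucker coordinates of rank one, and uses no prior result on the singularities or the equations of Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

The search for generic perfect ideals of codimension three goes back to Buchsbaum and Eisenbud \cite{BE}, who showed that the Gorenstein ones are generated by Pfaffians. For the other cases, Weyman's work on generic resolutions \cite{W} attaches to the format $(1,q+2,q+r,r-1)$ the graph $\rT_{2,q,r}$:
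\[
\begin{array}{*{9}{c}}
x_1&-&u&-&y_1&-&\cdots&-&y_{q-1}\\
&&|\\
&&z_1&-&z_2&-&\cdots&-&z_{r-1}
\end{array}
\]
Suppose that this is a Dynkin diagram, with group $G$. Sam and Weyman \cite{SW} showed that the two opposite Schubert varieties of codimension three in $G/P_{x_1}$ are linked, and that on the big cell they realize the formats attached to $\rT_{2,q,r}$ and $\rT_{2,r,q}$. Their main theorems give the graded Betti numbers of both varieties and of their intersection in types $\rE_6$, $\rE_7$, $\rE_8$. The proof, written out for $\rE_6$, starts from three substantial facts: Schubert varieties are Cohen--Macaulay, their equations can be read off from Demazure modules, and the linking ideal is radical by Frobenius splitting.

A second approach, in characteristic zero, is due to Ni and Weyman \cite{NW}; see also \cite{GNW1, GNW2}. They build the differentials from three fundamental representations, decompose tensor products to see that these form a complex, and prove acyclicity by locating powers of Pl\"ucker coordinates among the minors. This has the merit of giving the matrices explicitly. The equations of the varieties are again taken from the general theory of Schubert varieties, as explained in \cite[\S 2]{GNW1} and \cite{FNTW}.

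Here we prove the theorems of Sam and Weyman (Theorem~\ref{thm:main}) without that theory and without constructing differentials. We need the Bruhat decomposition, the standard representation of $\SL_n$, and textbook commutative algebra. The idea is as follows. The Schubert variety of codimension two is a complete intersection, and on it a $q\times r$ matrix of Pl\"ucker coordinates has rank one. The expected ideal of a Schubert variety of codimension three comes from the first column, and a simple reflection moves this column to the second. Proportional columns generate isomorphic ideals, so the reflection preserves the locus where the expected ideal fails to be perfect. A maximal parabolic subgroup not containing the reflection also preserves this locus, which is therefore empty. This one step gives both the Cohen--Macaulay property and the equations. The Betti numbers then follow from the link and one numerical identity.

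Several ingredients are borrowed. The isomorphism between columns is an elementary biliaison in the sense of Hartshorne \cite{H}, of the kind used for determinantal ideals by Gorla \cite{Go}. Guerrieri, Ni and Weyman \cite{GNW2} combine parabolic symmetry with linkage to classify licci ideals. The use of the link and the Hilbert series to find the shifts is from \cite{SW}, and the mapping cone for a sum of linked ideals is classical \cite{PS, U}. What we add is the argument of Proposition~\ref{prop:key}, together with a computation of the shifts that is uniform in the type.

\section{General setup}\label{sec:setup}

Let $\bk$ be a field, and let $G$ be the split simply connected group with Dynkin diagram $\rT_{2,q,r}$, where $q,r\ge2$ and $1/q+1/r>1/2$. Our ideals are defined over $\bk$ and all assertions about them descend from a field extension, so we assume that $\bk$ is algebraically closed. We refer to \cite[Part II]{J} for reductive groups and to \cite{BH} for commutative algebra.

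Fix opposite Borel subgroups $B$ and $B^-$, and let $W$ be the Weyl group. For a set $S$ of vertices, $P_S\supset B$ and $P_S^-\supset B^-$ are the parabolic subgroups obtained by deleting $S$, and $L_S$ is their common Levi subgroup. Put $\omega=\omega_{x_1}$ and embed $X=G/P_{x_1}$ in $\bP(V)$, where $V$ is the Weyl module of highest weight $\omega$.

Each $\mu\in W\omega$ has a one-dimensional weight space in $V$. It gives a point $[\mu]\in X$ and a Pl\"ucker coordinate $p_\mu$, the linear form that kills exactly the other weight spaces. The cells $B^-[\mu]$ partition $X$. The codimension of $B^-[\mu]$ is the least number of simple reflections needed to move $\omega$ to $\mu$, and its closure is the opposite Schubert variety $\Omega_\mu$. The cells of codimension at most three correspond to
\[
\sigma_0=\omega,\qquad \sigma_1=\sigma_0-\alpha_{x_1},\qquad \sigma_2=\sigma_1-\alpha_u,\qquad
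\sigma_3=\sigma_2-\alpha_{z_1},\qquad \sigma_3'=\sigma_2-\alpha_{y_1},
\]
where the subscript is the codimension. Write $p_0=p_{\sigma_0}$ and $p_1=p_{\sigma_1}$. For $1\le i\le q$ and $1\le j\le r$, set
\[
\mu_{ij}=\sigma_2-(\alpha_{y_1}+\cdots+\alpha_{y_{i-1}})-(\alpha_{z_1}+\cdots+\alpha_{z_{j-1}})\in W\omega,
\qquad m_{ij}=p_{\mu_{ij}}.
\]
Thus $\mu_{11}=\sigma_2$, $\mu_{12}=\sigma_3$ and $\mu_{21}=\sigma_3'$.

Let $V(\mu,S)$ be the sum of the weight spaces $V_\nu$ such that $\mu-\nu$ involves no $\alpha_s$ with $s\in S$. It is an $L_S$-module. If $\omega-\mu$ involves only the $\alpha_s$ with $s\in S$, then all weights of $V(\mu,S)$ are $\le\mu$. If moreover $\mu\in W\omega$ is minuscule for $L_S$, then these weights form a single orbit of the Weyl group of $L_S$, so $V(\mu,S)$ is the minuscule module of highest weight $\mu$. We use this in two ways.

First, $V(\sigma_2,\{x_1,u\})$ is the representation $\bk^q\otimes\bk^r$ of $\SL_q\times\SL_r$, with weights $\mu_{ij}$. We scale the $m_{ij}$ to be the matrix entries on this tensor product.

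Second, for each $S$ in the following table, $V(\omega,S)$ is the standard representation of a special linear factor of $L_S$, with the coordinates shown. The last column names the ideal sheaf that they generate on $X$.
\[
\begin{array}{c|l|c}
S&\text{coordinates on }V(\omega,S)&\text{ideal sheaf}\\ \hline
\{u\}&p_0,\ p_1&\cD\\
\{y_1,z_1\}&p_0,\ p_1,\ m_{11}&\cK\\
\{z_1\}&p_0,\ p_1,\ m_{11},\ m_{21},\dots,m_{q1}&\cI\\
\{y_1\}&p_0,\ p_1,\ m_{11},\ m_{12},\dots,m_{1r}&\cJ
\end{array}
\]
The sum of the weight spaces outside $V(\omega,S)$ is stable under $P_S^-$, and these coordinates span its annihilator. Hence \emph{each of the four ideal sheaves is stable under the corresponding $P_S^-$}. Exchanging the roles of the $y$ and $z$ arms exchanges $\cI$ and $\cJ$.

The big cell is $Y=B[w_0\omega]$, where $w_0$ is the longest element of $W$. It meets every $\Omega_\mu$, since $[w_0\omega]$ is the only $B^-$-fixed point of $X$. Put $Y_\mu=Y\cap\Omega_\mu$. Define the vertex $x^*$ by $-w_0\omega=\omega_{x^*}$. Then $Y$ is isomorphic to the unipotent radical of $P_{x^*}$, so $A=\bk[Y]$ is a polynomial ring with one variable for each root $\beta$ of this radical. As in \cite{SW}, the degree of that variable is the coefficient of $\alpha_{x^*}$ in $\beta$, which is positive. We view $p_\mu$ as the element $p_\mu/p_{w_0\omega}$ of $A$. Comparing weights shows that it is homogeneous, with
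\begin{equation}\label{eq:degree}
\deg p_\mu=\text{the coefficient of $\alpha_{x^*}$ in $\mu-w_0\omega$}.
\end{equation}
Let $I,J,K\subset A$ be the restrictions of $\cI,\cJ,\cK$ to $Y$.

\section{Equations and linkage}\label{sec:equations}

\begin{lemma}\label{lem:ci}
The sheaves $\cD$ and $\cK$ define the reduced schemes $\Omega_{\sigma_2}$ and $\Omega_{\sigma_3}\cup\Omega_{\sigma_3'}$. At each point of these schemes, the listed generators form a regular sequence.
\end{lemma}

\begin{proof}
Both zero loci are $B^-$-stable, so they contain a cell $B^-[\mu]$ exactly when they contain $[\mu]$. Since $p_\nu$ vanishes at $[\mu]$ if and only if $\nu\ne\mu$, they are the unions of all cells of codimension $\ge2$ and $\ge3$, respectively. By Krull's height theorem their components have codimension exactly $2$ and $3$, so these components are the Schubert varieties named. As $X$ is smooth, the generators form regular sequences and there are no embedded components.

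It remains to find a smooth point of the scheme on each component. The $L_{y_1}$-orbit of $[\omega]$ is the projective space $\bP(V(\omega,\{y_1\}))\subset X$, with homogeneous coordinates $p_0,p_1,m_{11},\dots,m_{1r}$. At its coordinate point $[\sigma_3]$, the functions $p_0/m_{12}$, $p_1/m_{12}$, $m_{11}/m_{12}$ have independent differentials on this projective space, and hence on $X$. So both schemes are smooth at $[\sigma_3]$. By symmetry they are smooth at $[\sigma_3']$.
\end{proof}

\begin{lemma}\label{lem:rank}
The $2\times2$ minors of the matrix $(m_{ij})$ vanish on $\Omega_{\sigma_2}$.
\end{lemma}

\begin{proof}
Let $S=\{x_1,u\}$, and let $v$ be a vector of weight $\sigma_2$. It is a pure tensor in $V(\sigma_2,S)=\bk^q\otimes\bk^r$. Write $b\in B^-$ as $b=hl$, with $l\in L_S$ and $h$ in the unipotent radical of $P_S^-$. Then $lv$ is again a pure tensor. Applying $h$ adds only terms whose weights have a smaller coefficient of $\alpha_{x_1}$ or $\alpha_u$, so it does not change the $m_{ij}$. Thus the minors vanish on the dense cell $B^-[\sigma_2]$.
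\end{proof}

\begin{proposition}\label{prop:key}
The stalks of $\cO_X/\cI$ and $\cO_X/\cJ$ have projective dimension at most $3$, and $\cI$ and $\cJ$ are the ideal sheaves of the varieties $\Omega_{\sigma_3}$ and $\Omega_{\sigma_3'}$.
\end{proposition}

\begin{proof}
By symmetry we need only treat $\cI$. For a coherent sheaf $\cF$ on $X$, let $Z(\cF)$ be the set of closed points $\xi$ with $\Tor_3^{\cO_{X,\xi}}(\cF_\xi,\bk)\ne0$. These are the points where $\cF$ has projective dimension at least $3$. The first assertion says that $Z(\cI)$ is empty.

Let $\cN_j\subset\cO_X/\cD$ be the ideal generated by the column $m_{1j},\dots,m_{qj}$, so that $\cN_1=\cI/\cD$. By Lemma~\ref{lem:ci}, the stalks of $\cD$ have projective dimension at most $1$. The long exact sequence of $\Tor$ therefore gives
\[
Z(\cI)=Z(\cN_1).
\]
Again by Lemma~\ref{lem:ci}, $\cD$ defines the integral scheme $\Omega_{\sigma_2}$. Neither $m_{11}$ nor $m_{12}$ vanishes identically on it, since it contains $[\sigma_2]$ and $[\sigma_3]$. By Lemma~\ref{lem:rank}, multiplication by the rational function $m_{12}/m_{11}$ sends $m_{i1}$ to $m_{i2}$ for all $i$. Hence $\cN_1\cong\cN_2$ as $\cO_X$-modules.

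Now let $s\in G$ represent the simple reflection at $z_1$. It lies in $P_u^-$, so it preserves $\cD$. It takes the weight $\mu_{i1}$ to $\mu_{i2}$, so it carries $\cN_1$ to $\cN_2$. Consequently
\[
sZ(\cN_1)=Z(\cN_2)=Z(\cN_1).
\]
Thus $Z(\cI)$ is stable under $s$. It is also stable under $P_{z_1}^-$, because $\cI$ is. Together $s$ and $P_{z_1}^-$ generate $G$, which acts transitively on $X$. But $[\omega]\notin Z(\cI)$, since $\cI$ is the unit ideal there. So $Z(\cI)$ is empty.

By the Auslander--Buchsbaum formula, every associated point of $\cO_X/\cI$ now has codimension at most $3$. Since $\cK\subset\cI$, it must be the generic point of $\Omega_{\sigma_3}$ or of $\Omega_{\sigma_3'}$. The second is excluded because $m_{21}$ is nonzero at $[\sigma_3']$. As $\cI$ vanishes at $[\sigma_3]$, the generic point of $\Omega_{\sigma_3}$ is the unique associated point. At that point $\cK$ is already the maximal ideal, by Lemma~\ref{lem:ci}, and hence so is $\cI$. This proves the second assertion.
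\end{proof}

Restricting to the big cell, we obtain the link and the format in every Dynkin type. Put $c=\deg p_0+\deg p_1+\deg m_{11}$.

\begin{corollary}\label{cor:format}
The ideals $I$ and $J$ are the prime ideals of $Y_{\sigma_3}$ and $Y_{\sigma_3'}$. They are perfect of codimension $3$, and are linked by the complete intersection $K=I\cap J$. There is a graded free resolution $\bF$ of $A/I$ of format $(1,q+2,q+r,r-1)$, with
\[
\bF_1=A(-\deg p_0)\oplus A(-\deg p_1)\oplus\bigoplus_{i=1}^qA(-\deg m_{i1}),
\qquad
\bF_3=\bigoplus_{j=2}^rA(\deg m_{1j}-c).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ci} and Proposition~\ref{prop:key}, $I$ and $J$ are the stated primes, they are perfect, and $K=I\cap J$ is a complete intersection. Since $I$ and $J$ are distinct primes of the same height, $K:I=J$ and $K:J=I$. Change of rings along the regular sequence $p_0,p_1,m_{11}$ gives
\begin{equation}\label{eq:canonical}
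\Ext_A^3(A/I,A(-c))\cong\Hom_A(A/I,A/K)=J/K,
\end{equation}
and this module is generated by $m_{12},\dots,m_{1r}$.

Take the minimal graded resolution $\bF'$ of $A/I$, which has length $3$. Then $\bF_1'$ is a minimal free cover of $I$, and $\Hom_A(\bF_3',A(-c))$ is a minimal free cover of $J/K$. Our homogeneous generating sets of $I$ and $J/K$ contain minimal ones. For each redundant generator, add to $\bF'$ a suitably shifted copy of $A\xrightarrow{1}A$, in homological degrees $2,1$ for $I$ and $3,2$ for $J/K$. The result has the stated $\bF_1$ and $\bF_3$. Its ranks have alternating sum zero, so $\bF_2$ has rank $q+r$.
\end{proof}

In type $\rD$ the resolution $\bF$ need not be minimal. In the exceptional types, minimality will follow from the shifts.

\section{Types $\rE_6$, $\rE_7$, $\rE_8$}\label{sec:E}

Let $(q,r)$ be $(3,3)$, $(4,3)$ or $(5,3)$, and put $n=q+r$, so that $G$ has type $\rE_n$. In these types $w_0\omega=-\omega$ and $x^*=x_1$. Let $d$ be the coefficient of $\alpha_{x_1}$ in $2\omega$. By \eqref{eq:degree},
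\[
\deg p_0=d,\qquad \deg p_1=\deg m_{ij}=d-1,\qquad c=3d-2.
\]
The Cartan matrix has determinant $3$, $2$, $1$ in the three cases, and this equals $2n-qr$. Deleting $x_1$ leaves type $\mathrm{A}_{n-1}$, with determinant $n$. By Cramer's rule $d=2n/(2n-qr)$, or equivalently
\begin{equation}\label{eq:cartan}
qrd/n=2(d-1).
\end{equation}
Set $e=d-1+rd/n$ and $e'=d-1+qd/n$, so that $e+e'=c$. The values are as follows.
\[
\begin{array}{c|cc|cc|cc|cc|c}
&q&r&d-1&d&e&e'&2d-2&2d-1&3d-2\\ \hline
\rE_6&3&3&3&4&5&5&6&7&10\\
\rE_7&4&3&6&7&9&10&12&13&19\\
\rE_8&5&3&15&16&21&25&30&31&46
\end{array}
\]

\begin{theorem}[Sam--Weyman]\label{thm:main}
Over any field, the coordinate rings of $Y_{\sigma_3}$ and $Y_{\sigma_3'}$ have minimal graded free resolutions
\begin{gather*}
0\to A^{r-1}(1-2d)\to A^n(-e)\to A(-d)\oplus A^{q+1}(1-d)\to A,\\
0\to A^{q-1}(1-2d)\to A^n(-e')\to A(-d)\oplus A^{r+1}(1-d)\to A,
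\end{gather*}
respectively. Their ideals $I$ and $J$ are linked by a complete intersection of three elements, of degrees $d$, $d-1$, $d-1$. The minimal graded free resolution of $A/(I+J)$ is
\[
0\to A(2-3d)\to
\begin{array}{c}A^n(1-2d)\\ \oplus\\ A(2-2d)\end{array}\to
\begin{array}{c}A^n(-e)\\ \oplus\\ A^n(-e')\end{array}\to
\begin{array}{c}A(-d)\\ \oplus\\ A^n(1-d)\end{array}\to A.
\]
\end{theorem}

The three rows of the table give the three theorems of \cite{SW}, and with them the Hilbert series recorded there.

\begin{proof}
Corollary~\ref{cor:format} provides the link and a resolution $\bF$ of $A/I$ of the form
\[
0\to A^{r-1}(1-2d)\to\bigoplus_{i=1}^nA(-e_i)\to A(-d)\oplus A^{q+1}(1-d)\to A.
\]
The Hilbert series of $A/I$ is that of $A$ multiplied by
\[
H(t)=\sum_{i=1}^nt^{e_i}-qt^{d-1}-rt^{2d-1}+(1-t^d)(1-t^{d-1}).
\]
The order of the pole of a Hilbert series at $t=1$ is the dimension, so $(1-t)^3$ divides $H(t)$. Apply the operator $(t\partial_t-e)^2$ and set $t=1$. This sends $H$ to $0$, the monomial $t^j$ to $(j-e)^2$, and the product $(1-t^d)(1-t^{d-1})$ to $2d(d-1)$. Therefore
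\[
\sum_{i=1}^n(e_i-e)^2
=q\Bigl(\frac{rd}{n}\Bigr)^2+r\Bigl(\frac{qd}{n}\Bigr)^2-2d(d-1)
=\frac{qrd^2}{n}-2d(d-1)=0
\]
by \eqref{eq:cartan}. So $e_i=e$ for every $i$, which gives the first resolution. Exchanging the two arms gives the second.

Since $K=I\cap J$, there is an exact sequence
\[
0\to J/K\to A/I\to A/(I+J)\to0.
\]
The ideal $I$ has codimension $3$, so by \eqref{eq:canonical} the dual complex $\Hom_A(\bF,A(-c))$ resolves $J/K$. Its terms are
\[
0\to A(2-3d)\to A(2-2d)\oplus A^{q+1}(1-2d)\to A^n(-e')\to A^{r-1}(1-d).
\]
Lift $J/K\to A/I$ to a map from this complex to $\bF$. The mapping cone is the third resolution.

Finally, the table shows that in each of the three resolutions the generators of each module have larger degrees than all generators of the module to its right. No differential can then have a nonzero constant entry, so the resolutions are minimal.
\end{proof}

\section{Questions}

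In characteristic zero, the local equations of $\Omega_{\sigma_3}$ are the generic perfect ideals of the corresponding Dynkin format \cite{GNW1}, and the construction extends to all graphs $\rT_{2,q,r}$ \cite{GNW2}. Since the argument above does not depend on the characteristic, it suggests two questions, which we do not address here.
\begin{enumerate}
\item Can the isomorphism $\cN_1\cong\cN_2$ be used to prove the genericity statement in positive characteristic?
\item Does the proof of Proposition~\ref{prop:key} adapt to Kac--Moody groups over an arbitrary field? One would have to replace $X$ by finite-dimensional transverse slices, on which $G$ no longer acts.
\end{enumerate}

\end{document}
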